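# A short proof of the classification of branching-stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin, Cortines and Mallein proved that the branching-stable processes with negative scaling exponent are exactly the Crump–Mode–Jagers populations with scale-invariant Poisson reproduction. Their proof reconstructs the genealogy of a given process using the theory of branching Lévy processes. We give a self-contained proof that identifies the one-dimensional laws directly, using a counting inequality and a union bound. It also classifies the corresponding point measures without first embedding them in a process, and it gives a formula for the reproduction measure.

## 1. The theorem

Let $\mathcal P$ be the space of non-decreasing sequences $\mathbf x=(x_k)_{k\ge1}$ in $(-\infty,\infty]$ that tend to $\infty$, with the topology of pointwise convergence. We identify $\mathbf x$ with the point measure $\sum_k\delta_{x_k}$, where $\delta_\infty=0$. Thus $\mathbf x[0,a]$ is the number of atoms in $[0,a]$. We write $y+\mathbf x$ and $c\mathbf x$ for translation and dilation of the atoms, and $\sqcup$ for superposition. Put
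$$\mathcal P_+=\{\mathbf x\in\mathcal P: x_1>0\},\qquad \mathcal P_+^*=\mathcal P_+\setminus\{\varnothing\}.$$

Fix $\alpha>0$. A *branching-stable process with exponent $-\alpha$* is a càdlàg $\mathcal P$-valued process $(S_t)_{t\ge0}$, with $S_0=\delta_0$, that has the following three properties.

* **(M)** $\mathbb E\int e^{-\vartheta x}S_1(dx)<\infty$ for some $\vartheta\ge0$.
* **(B)** For each $r>0$ there are i.i.d. copies $S^{(k)}$ of $S$, independent of $S_r=(x_k)$, such that $S_{r+t}=\bigsqcup_k(x_k+S_t^{(k)})$ for all $t\ge0$.
* **(S)** For each $c>0$, the processes $(S_{c^{-\alpha}t})_{t\ge0}$ and $(cS_t)_{t\ge0}$ have the same law.

A *brood process* is a random countable family of pairs $(s_i,B_i)\in(0,\infty)\times\mathcal P_+$. It generates a population of immortal, motionless individuals as follows. The ancestor is born at time $0$ at position $0$. Every individual has its own independent copy of the brood process. If it is born at time $b$ at position $y$, then at time $b+s_i$ it has children at the atoms of $y+B_i$.

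Call a finite measure $\lambda$ on $\mathcal P_+^*$ *admissible* if
$$c(\lambda):=\int\sum_k x_k^{-\alpha}\,\lambda(d\mathbf x)<\infty .$$
Writing $\Lambda(F)$ for $\int F\,d\Lambda$, define a measure $\Lambda$ on $\mathcal P_+^*$ by
$$\Lambda(F)=\int_0^\infty y^{\alpha-1}\int F(y\mathbf x)\,\lambda(d\mathbf x)\,dy. \tag{1}$$
Whether or not $c(\lambda)$ is finite, Tonelli's theorem gives
$$\int\mathbf x[0,a]\,\Lambda(d\mathbf x)=c(\lambda)\,a^\alpha/\alpha. \tag{2}$$
For admissible $\lambda$, take the brood process to be Poisson with intensity $ds\otimes\Lambda$. Let $X_t=X^\lambda_t$ be the point measure of the positions of all individuals born by time $t$.

**Theorem** (Bertoin, Cortines and Mallein [1, Theorem 2.4]).

(i) *For every admissible $\lambda$, the process $X^\lambda$ is branching-stable with exponent $-\alpha$.*

(ii) *Every branching-stable process with exponent $-\alpha$ has the law of $X^\lambda$ for some admissible $\lambda$.*

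We allow $\lambda=0$. It corresponds to the constant process $\delta_0$, which [1] excludes as degenerate.

### Previous work

The substance of the theorem is (ii), and the only proof I know is that of [1]. It uses the genealogy and the pathwise many-to-one formula for general branching Lévy processes, due to Bertoin and Mallein [2, Section 6]. From these it shows that ancestral lines are step functions, and assigns a birth time and a generation to each atom. It proves that the generations form a planar branching random walk by applying Jagers' theorem on optional lines [4] to discrete skeletons and passing to a vague limit. Finally, it shows that the ancestor's broods are Poisson and disintegrates their intensity. A second route, through the characteristic triplets of [2], is mentioned in [1] but not carried out.

Bertoin and Yang [3] later proved, using Feller process approximation, that suitable rescaled branching random walks converge to $X^\lambda$. There, the existence of the limit that defines $\lambda$ is a hypothesis.

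### What is new

We prove (ii) without constructing a genealogy for the given process, and without any result from [1]–[4].

The idea is that over a short time $t$, a bounded window sees at most one brood, up to an error $O(t^2)$. Applied to a branching-stable law, this estimate shows that $t^{-1}\mathbb P(S_t\in\cdot)$, restricted to the window and away from $\delta_0$, is Cauchy in total variation. The limit is $\Lambda$. The same estimate shows that $S_{1/n}$ and $X_{1/n}$ are within $O(n^{-2})$ of each other on the window. Adding $n$ such errors gives $S_1\overset d=X_1$.

Apart from basic measure theory and basic properties of Poisson processes, we use only Kolmogorov's extension theorem for countable products [5, Theorem 6.14] and maximal coupling [6, §I.5]. The latter says that two laws at total variation distance $\delta$ can be coupled so as to differ with probability $\delta$.

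The proof of (i) is essentially that of [1] and is included for completeness. The reading of the atom at $0$ as a surviving parent also comes from [1], and the notation $\circledast$ comes from [2]. Recovering a Lévy measure from small-time laws is classical for Lévy processes, and the final summation of errors is Lindeberg's replacement method.

## 2. Proof of (i)

**Moments and paths.** By (1),
$$\kappa:=\int\sum_k e^{-x_k}\,\Lambda(d\mathbf x)=\Gamma(\alpha)c(\lambda)<\infty.$$
The set $\{s\in(0,\infty)^n:s_1+\dots+s_n\le t\}$ has volume $t^n/n!$, so generation $n$ contributes $(\kappa t)^n/n!$ to $\mathbb E\int e^{-x}X_t(dx)$. This expectation is therefore $e^{\kappa t}$, which proves (M).

It follows that almost surely every bounded region of time and space contains finitely many births. Hence the restriction of $X_t$ to any $[0,a]$ is a right-continuous step function of $t$, and $X$ is càdlàg in $\mathcal P$.

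**Scaling.** By (1), the image of $\Lambda$ under $\mathbf x\mapsto c\mathbf x$ is $c^{-\alpha}\Lambda$. So the map $(s,\mathbf x)\mapsto(c^{-\alpha}s,c\mathbf x)$ preserves $ds\otimes\Lambda$. Multiplying all birth times by $c^{-\alpha}$ and all positions by $c$ therefore preserves the law of the population. This is (S).

**Branching.** Fix $r>0$. For an individual born at time $b\le r$, cut its brood process at age $r-b$ into an early part and a late part, and subtract $r-b$ from the ages in the late part. The time $b$ is determined by the early parts of its ancestors. Given the previous generations, the shifted late part is thus again Poisson with intensity $ds\otimes\Lambda$, and is independent of the early part.

By induction on generations, given all the early parts, the shifted late parts and the brood processes of the individuals born after $r$ are independent Poisson processes with this intensity. The early parts determine $(X_s)_{s\le r}$. Now group each individual present at time $r$ with its children born after $r$ and all their descendants. These groups partition the population. Up to translation they are i.i.d. copies of $X$, independent of $(X_s)_{s\le r}$. This is (B). ∎

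## 3. Two inequalities

For random point measures $A=(a_k)$ and $B$, put
$$A\circledast B=\bigsqcup_k\,(a_k+B^{(k)}),$$
where the $B^{(k)}$ are i.i.d. copies of $B$, independent of $A$. The power $A^{\circledast n}$ is the $n$-th generation of the branching random walk with reproduction law $A$. If $Y=\delta_0\sqcup R$ with $R\in\mathcal P_+$, we write $Y^*=R$.

An *$a$-test* is a measurable function $F:\mathcal P_+\to[0,1]$ that depends only on the restriction to the window $[0,a]$ and satisfies $F(\varnothing)=0$. A *test* is an $a$-test for some $a>0$.

**Lemma 1** (one brood at a time). *Let $F$ be an $a$-test.*

(a) *If $B$ is a random element of $\mathcal P_+$ and $Y=(\delta_0\sqcup B)^{\circledast n}$, then*
$$|\mathbb EF(Y^*)-n\,\mathbb EF(B)|\le2\mu^2,\qquad\text{where }\ \mu:=n\,\mathbb EB[0,a].$$
*Moreover, $\mu\le\mathbb EY^*[0,a]$.*

(b) *If $\lambda$ is admissible and $Y=X^\lambda_t$, then*
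$$|\mathbb EF(Y^*)-t\Lambda(F)|\le2\mu^2,\qquad\text{where }\ \mu:=t\int\mathbf x[0,a]\,\Lambda(d\mathbf x).$$

*Proof.* In (a), regard the atom at $0$ as the surviving parent. Then $Y$ is the population at time $t=n$ generated by the brood process $(i,B_i)_{i\ge1}$, where the $B_i$ are i.i.d. copies of $B$. So we can treat both cases together.

Let $(s_i,B_i)$ be the broods of the ancestor and put $\Sigma=\sum_{s_i\le t}F(B_i)$. Then $\mathbb E\Sigma$ equals $n\,\mathbb EF(B)$ in (a) and $t\Lambda(F)$ in (b). Call an individual *visible* if it is born by time $t$ at a position in $[0,a]$. In both cases $\mu$ is the mean number of visible children of the ancestor, so $\mu\le\mathbb EY^*[0,a]$.

Let $V$ be the number of broods of the ancestor that contain a visible child. It is binomial or Poisson with mean at most $\mu$, so
$$\mathbb E[V(V-1)]\le\mu^2.$$
Let $G$ be the number of visible grandchildren of the ancestor. The parent of a visible individual is visible. Given the first generation, each visible child has on average at most $\mu$ visible children. Hence
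$$\mathbb EG\le\mu^2.$$

If $V\le1$ and $G=0$, all visible descendants of the ancestor belong to a single one of its broods, and $F(Y^*)=\Sigma$. Otherwise $|F(Y^*)-\Sigma|\le\max(1,V)\le V(V-1)+G$. So in every case
$$|F(Y^*)-\Sigma|\le V(V-1)+G.$$
Take expectations. ∎

For random point measures $A,A'$ on $[0,\infty)$, define
$$d_a(A,A')=\sup_E|\mathbb P(A\in E)-\mathbb P(A'\in E)|,$$
where $E$ ranges over the events determined by the restriction to $[0,a]$.

**Lemma 2** (replacement). *For random locally finite point measures on $[0,\infty)$ with $\mathbb EA[0,a]<\infty$,*
$$d_a(A\circledast B,\,A'\circledast B')\le d_a(A,A')+\mathbb EA[0,a]\cdot d_a(B,B').$$

*Proof.* Since all atoms are non-negative, only restrictions to $[0,a]$ matter. Couple the restrictions of $A$ and $A'$ maximally. Independently for each $k$, and independently of $(A,A')$, do the same for $B^{(k)}$ and $B'^{(k)}$. The two convolutions agree on $[0,a]$ provided that $A,A'$ agree and that $B^{(k)},B'^{(k)}$ agree for all $k\le A[0,a]$. Apply the union bound. ∎

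## 4. Proof of (ii)

We first prove a statement about a single random point measure.

**Proposition 3.** *Let $Z=\delta_0\sqcup Z^*$, where $Z^*$ is a random element of $\mathcal P_+$ with $\mathbb EZ^*[0,a]<\infty$ for all $a$. Suppose that*
$$Z^{\circledast n}\overset d=n^{-1/\alpha}Z\qquad\text{for all }n\ge1. \tag{3}$$
*Then $Z\overset d=X_1^\lambda$ for an admissible $\lambda$ carried by $\{x_1=1\}$.*

*Proof.* Put $Z_t=t^{-1/\alpha}Z$ for $t>0$, and $Z_0=\delta_0$. Dilation commutes with $\circledast$, so (3) gives
$$Z_h^{\circledast n}\overset d=Z_{nh}\qquad(h>0,\ n\ge1). \tag{4}$$
Thus Lemma 1(a) applies with $B=Z_h^*$ and $Y\overset d=Z_{nh}$.

**Step 1: the small-time limit.** Fix $a>0$ and let
$$\rho(t)=\mathbb EZ_t^*[0,a]=\mathbb EZ^*[0,at^{1/\alpha}],\qquad C=\rho(2).$$
The function $\rho$ is finite and non-decreasing, and $n\rho(h)\le\rho(nh)$ by the last assertion of Lemma 1(a). Taking $n=\lceil1/h\rceil$ gives
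$$\rho(h)\le Ch\qquad(0<h\le1). \tag{5}$$

For an $a$-test $F$, put $L_t(F)=t^{-1}\mathbb EF(Z_t^*)$. If $t=nh\le1$, then $\mu=n\rho(h)\le Ct$, and Lemma 1(a) gives
$$|L_t(F)-L_h(F)|\le2C^2t.$$
Any two rationals $t,t'\in(0,1]$ are integer multiples of a common $h$, so
$$|L_t(F)-L_{t'}(F)|\le2C^2(t+t').$$
Hence $L_t(F)$ has a limit $L(F)$ as $t\downarrow0$ through the rationals, and
$$|L_t(F)-L(F)|\le2C^2t\qquad\text{for all $a$-tests $F$ and all rational }t\in(0,1]. \tag{6}$$

**Step 2: the limit is a measure.** The bound (6) is uniform in $F$, and a limit in total variation of finite measures is a finite measure. So on $a$-tests, $L$ is integration against a finite measure on the non-empty configurations in $(0,a]$.

Fix an integer $k\ge1$ and restrict these measures, for $a=k,k+1,\dots$, to the event $\{k-1<x_1\le k\}$. The restrictions are consistent, because the definition of $L(F)$ does not involve $a$. An element of $\mathcal P_+$ is just an arbitrary sequence of finite point measures on $(0,1],(1,2],\dots$. By Kolmogorov's theorem, the restrictions therefore extend to a unique finite measure on $\{\mathbf x\in\mathcal P_+:k-1<x_1\le k\}$.

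Summing over $k$, we find that there is a unique measure $\Lambda$ on $\mathcal P_+^*$ with $\Lambda(F)=L(F)$ for all tests $F$. Apply this to the tests $\min(\mathbf x[0,a],m)/m$, multiply by $m$, and let $m\to\infty$. By (5),
$$\int\mathbf x[0,a]\,\Lambda(d\mathbf x)\le C. \tag{7}$$

**Step 3: $\Lambda$ has the form (1).** Let $c>0$ with $c^\alpha$ rational. Since $cZ_t^*=Z^*_{c^{-\alpha}t}$, we have $L(F(c\,\cdot))=c^{-\alpha}L(F)$ for every test $F$. By the uniqueness in Step 2, the image of $\Lambda$ under $\mathbf x\mapsto c\mathbf x$ is $c^{-\alpha}\Lambda$.

Define a finite measure carried by $\{x_1=1\}$ by
$$\lambda(E)=\alpha\,\Lambda(x_1\le1,\ \mathbf x/x_1\in E).$$
Whenever $y^\alpha$ is rational, the scaling relation with $c=1/y$ gives
$$\Lambda(x_1\le y,\ \mathbf x/x_1\in E)=\alpha^{-1}y^\alpha\lambda(E).$$
By monotonicity in $y$, this holds for all $y>0$. So under $\Lambda$ the pair $(x_1,\mathbf x/x_1)$ has distribution $y^{\alpha-1}dy\otimes\lambda$, which is (1). By (2) and (7), $\lambda$ is admissible. Let $X=X^\lambda$.

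**Step 4: $Z$ and $X_1$ have the same law.** Fix $a>0$, let $C$ be as in Step 1, and put $h=1/n$. For every $a$-test $F$, both $\mathbb EF(Z_h^*)$ and $\mathbb EF(X_h^*)$ lie within $2C^2h^2$ of $h\Lambda(F)$. For the first this is (6). For the second it is Lemma 1(b) together with (7). For any event in $\mathcal P_+$ determined by the window, either its indicator or that of its complement is an $a$-test. Hence
$$d_a(Z_h,X_h)\le4C^2h^2.$$

We have $Z_{(j+1)h}\overset d=Z_{jh}\circledast Z_h$ by (4), and the same holds for $X$ by (i). For $0\le j<n$, Lemma 2 and (5) give
$$d_a(Z_{(j+1)h},X_{(j+1)h})\le d_a(Z_{jh},X_{jh})+(1+C)\,4C^2h^2.$$
Summing over $j$ yields
$$d_a(Z,X_1)\le4C^2(1+C)/n.$$
Since $n$ is arbitrary, $d_a(Z,X_1)=0$. Since $a$ is arbitrary, $Z\overset d=X_1$. ∎

**Proof of (ii).** Let $S$ be branching-stable with exponent $-\alpha$, and write $S_1=(x_k)$. By (S), $S_t\overset d=t^{-1/\alpha}S_1$. By right-continuity, $S_t\to(0,\infty,\infty,\dots)$ as $t\downarrow0$. So $t^{-1/\alpha}x_1\to0$ and $t^{-1/\alpha}x_2\to+\infty$ in probability, which forces $x_1=0<x_2$ almost surely.

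By (M), $\mathbb ES_1[0,a]<\infty$ for all $a$. By (B) and (S), $S_1$ satisfies (3). Proposition 3 therefore gives an admissible $\lambda$ with $S_1\overset d=X_1^\lambda$. By scaling, $S_t\overset d=X_t^\lambda$ for every $t$.

Finally, under (B) the one-dimensional laws determine all finite-dimensional laws. Indeed, for $0<t_1<\dots<t_m$, the vector $(S_{t_1},\dots,S_{t_m})$ is a fixed function of $S_{t_1}$ and of an independent i.i.d. sequence of copies of $(S_{t_2-t_1},\dots,S_{t_m-t_1})$, so induction on $m$ applies. Both $S$ and $X^\lambda$ satisfy (B) and are càdlàg, so they have the same law. ∎

This completes the proof of the theorem.

## 5. Two complements

### Point measures, without an embedding theorem

In [1], a random point measure $Z$ is branching-stable with exponent $-\alpha$ if it satisfies (M) and (3). To classify such measures, [1] first embeds $Z$ in a càdlàg process using the main theorem of [2]. Proposition 3 makes that step unnecessary.

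**Corollary 4.** *Let $Z$ be a random element of $\mathcal P$, not almost surely empty, that satisfies (3) and $\mathbb E\int e^{-\vartheta x}Z(dx)<\infty$ for some $\vartheta\ge0$. Then $Z\overset d=X_1^\lambda$ for some admissible $\lambda$.*

*Proof.* By Proposition 3, it suffices to show that almost surely $Z$ has no negative atoms and exactly one atom at $0$. Let $\nu\ne0$ be the mean measure of $Z$, and let $\varphi(\theta)=\int e^{-\theta x}\nu(dx)$. The mean measure of $Z^{\circledast n}$ is $\nu^{*n}$, so (3) gives
$$\varphi(\theta)^n=\varphi(n^{-1/\alpha}\theta).$$

If $\vartheta>0$, then $\varphi(n^{1/\alpha}\vartheta)=\varphi(\vartheta)^{1/n}\to1$. Monotone convergence gives $\nu(-\infty,0)=0$, and dominated convergence then gives $\nu\{0\}=1$.

If $\vartheta=0$, then $\nu$ is finite and the identity also holds for imaginary $\theta$. For real $u$ we get $\varphi(iu)^n\to\nu(\mathbb R)>0$. Taking ratios of consecutive terms gives $\varphi(iu)=1$, so $\nu=\delta_0$.

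In both cases $Z$ has no negative atoms and $N=Z\{0\}$ has mean $1$. By (3) with $n=2$, a sum of $N$ independent copies of $N$ has the law of $N$. So $p=\mathbb P(N=0)$ satisfies
$$p=p+\mathbb E[p^N;\,N\ge1].$$
Since $\mathbb P(N\ge1)>0$, we get $p=0$. As $\mathbb EN=1$, it follows that $N=1$ almost surely. ∎

### A formula for $\lambda$

It is noted in [1] that $\lambda$ is unique if it is required to be carried by $\{x_1=1\}$. Lemma 1 gives a quantitative form of this fact.

**Corollary 5.** *Let $\lambda$ be admissible and carried by $\{x_1=1\}$, and let $\xi$ be the first atom of $X_1^*$. For every $a\ge1$, every $a$-test $H$ and every $\varepsilon>0$,*
$$\Big|\,\alpha\varepsilon^{-\alpha}\,\mathbb E\big[H(X_1^*/\xi);\ \xi\le\varepsilon\big]-\lambda(H)\Big|\le\frac{2\,c(\lambda)^2a^{2\alpha}}{\alpha}\,\varepsilon^\alpha .$$
*In particular, the law of $X_1$ determines $\lambda$.*

*Proof.* The function $F(\mathbf x)=\mathbf 1_{\{x_1\le1\}}H(\mathbf x/x_1)$ is an $a$-test, and $\Lambda(F)=\lambda(H)/\alpha$ by (1). Apply Lemma 1(b) and (2) with $t=\varepsilon^\alpha$, and use $X_t^*\overset d=\varepsilon^{-1}X_1^*$. ∎
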